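# A short proof of the Temlyakov–Ullrich bounds for small mixed smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temlyakov and Ullrich bounded the Kolmogorov numbers, entropy numbers and best $m$-term trigonometric approximations, in the uniform norm, of the classes $\mathbf W^r_p$ and $\mathbf H^r_p$ with $1/p<r\le 1/2$. We give a short, self-contained proof of all these bounds. They follow from one inequality for sums of convolution operators by summing two geometric series. We use no Littlewood–Paley theorem, no interpolation theory, and no known estimate of widths or entropy. At $r=1/2$ the proof also lowers the factor $(\log\log m)^{3/2}$ to $(\log\log m)^{1/2}$ for $\mathbf W$ and to $\log\log m$ for $\mathbf H$.

## 1. Introduction

### Setting and result

The torus $\mathbb T^d=[-\pi,\pi]^d$ carries normalized Lebesgue measure, and functions are complex-valued. Let $B_q$ be the unit ball of $L_q(\mathbb T^d)$, and let $\mathcal T_N$ be the space of trigonometric polynomials with frequencies in $[-N,N]^d$.

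Fix $\alpha\in\mathbb R^d$. The mixed Sobolev class is $\mathbf W^r_p=F_r*B_p$, where the Bernoulli kernel $F_r$ is given by
$$
\widehat F_r(k)=\prod_{l=1}^d \max(1,|k_l|)^{-r}\,e^{-i\pi\alpha_l\operatorname{sgn}(k_l)/2}.
$$
The mixed Nikol'skii class $\mathbf H^r_p$, for $0<r<1$, consists of all $f\in L_p$ such that
$$
\|\Delta^E_y f\|_p\le\prod_{l\in E}|y_l|^r\qquad\text{for all }E\subset\{1,\dots,d\},\ y\in[-\pi,\pi]^d .
$$
Here $\Delta_y^E$ takes a first difference with step $y_l$ in each variable $l\in E$. These classes contain the unit balls of the corresponding spaces in [TU22].

For $\mathcal F\subset L_\infty$ consider the error $\sup_{f\in\mathcal F}\inf_{g\in Y}\|f-g\|_\infty$.

- $d_m(\mathcal F)$ is its infimum over subspaces $Y$ of dimension less than $m$.
- $e_m(\mathcal F)$ is its infimum over sets $Y$ with at most $2^{m-1}$ elements.
- $\sigma_m(\mathcal F)$ is its value when $Y$ is the set of trigonometric polynomials with fewer than $m$ terms.

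We write $s_m$ for any one of the three. By definition, $s_m(\mathcal F)$ is homogeneous and monotone in $\mathcal F$ and nonincreasing in $m$. Also
$$
s_1(\mathcal F)\le\sup_{f\in\mathcal F}\|f\|_\infty,\qquad s_{m+n-1}(\mathcal F+\mathcal G)\le s_m(\mathcal F)+s_n(\mathcal G).\tag{1}
$$
Constants in $\lesssim$ and $\asymp$ depend only on $d,p,r,\alpha$.

**Theorem 1.** *Let $d\ge1$, $2<p\le\infty$, $m\ge3$ and $s_m\in\{d_m,e_m,\sigma_m\}$.*

*(a) If $1/p<r<1/2$, then*
$$
s_m(\mathbf W^r_p)\lesssim m^{-r}(\log m)^{(d-1)(1-r)+r},\qquad
s_m(\mathbf H^r_p)\lesssim m^{-r}(\log m)^{d-1+r}.
$$

*(b) At the endpoint $r=1/2$,*
$$
s_m(\mathbf W^{1/2}_p)\lesssim m^{-1/2}(\log m)^{d/2}(\log\log m)^{1/2},
$$
$$
s_m(\mathbf H^{1/2}_p)\lesssim m^{-1/2}(\log m)^{d-1/2}\log\log m .
$$

### Previous results

Part (a) is due to Temlyakov and Ullrich [TU22, Theorems 6.1 and 6.2]. They proved (b) with the larger factor $(\log\log m)^{3/2}$ in both bounds [TU22, Theorem 6.3]. They also noted that this factor is unnecessary for $\mathbf H$ when $d=2$.

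Their proof starts from a quoted $L_2\to L_\infty$ estimate, which rests on [PT], [Be], [DKLL] and [Te15]. It then uses the Littlewood–Paley theorem, real interpolation of the numbers $s_m$, and an interpolation formula for Besov spaces derived from the Faber–Schauder basis. Finally, it divides $m$ among the hyperbolic layers, with different rules in three ranges.

The simplest earlier proof that I know is in the companion paper [TU21], written for $d_m$. It replaces interpolation by a cutoff. It retains the quoted $L_2\to L_\infty$ estimate, the Littlewood–Paley theorem and the division of $m$.

Bilyk, Neumayer and Ullrich [BNU, Theorem 1.3] recently proved lower bounds for $e_m$ when $d\ge2$. For $r=1/2$ and finite $p$, these match (b) apart from the iterated logarithms. I make no claim that Theorem 1 is sharp.

### What is new

For a kernel $K$ and $2\le q<\infty$ put
$$
[K]_q=\|K\|_1^{1-2/q}\,\|K\|_2^{2/q}.
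$$

**Proposition 2.** *Let $N\ge2$, $m\ge1$ and $\delta=(\log N)/m$. For any $K_1,\dots,K_J\in\mathcal T_N$ and $q_1,\dots,q_J\in[2,\infty)$,*
$$
s_m\Big(\sum_{j=1}^J K_j*B_{q_j}\Big)\le C_d\sum_{j=1}^J\delta^{1/q_j}[K_j]_{q_j},
$$
*where $C_d$ depends only on $d$.*

In contrast to (1), every summand on the right has the benefit of the full $m$. Thus $m$ need not be divided among the layers. Moreover, only $L_1$ and $L_2$ norms of kernels occur, so no $L_p$ multiplier theory is needed.

To my knowledge, Proposition 2 and the resulting proof of Theorem 1 are new. So are the bounds in (b), for $\mathbf W$ when $d\ge2$ and for $\mathbf H$ when $d\ge3$. We also prove the underlying Hilbert space estimate directly, with a single short argument for both $d_m$ and $e_m$.

Besides basic facts such as Hölder's inequality and Parseval's identity, we use three textbook inequalities.

- **Bernstein.** If $f\in\mathcal T_N$, then $\|\partial_lf\|_\infty\le N\|f\|_\infty$.
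- **Hoeffding.** The average $\bar X$ of $n$ independent random variables in $[-1,1]$ satisfies $\mathbb P(\mathbb E\bar X-\bar X\ge b)\le e^{-nb^2/2}$ for $b>0$.
- **Chi-square tails.** $\mathbb P(\chi_n^2\notin[n/2,2n])\le2e^{-n/11}$. This follows from Chernoff's bound $(\beta e^{1-\beta})^{n/2}$ with $\beta=1/2$ and $\beta=2$.

## 2. Images of a Hilbert ball

Write $\|f\|_A=\sum_k|\widehat f(k)|$, so that $\|f\|_\infty\le\|f\|_A$.

**Lemma 3.** *Let $N\ge2$, and let $\mathcal H$ be a real Hilbert space with unit ball $U$. If $T:\mathcal H\to\mathcal T_N$ is real-linear and $\|Tu\|_A\le\|u\|$ for all $u$, then*
$$
s_m(TU)\le C_d\sqrt{(\log N)/m}.
$$

Estimates of this kind are known [PT, CP, Te15]. For $\sigma_m$ we use Maurey's sampling argument [Pi]. For $d_m$ and $e_m$ we run a perceptron iteration after a Johnson–Lindenstrauss map [JL]. The use of perceptron bounds for covering numbers comes from Zhang [Zh]. Related uses of random maps in learning and sparse recovery appear in [AV], [BDDW] and [LM].

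*Proof.* Put $t=\lfloor cm/\log N\rfloor$, where $c=c(d)\in(0,1/3]$ is a small constant chosen below. If $t=0$, the trivial bound $s_m(TU)\le1$ suffices. So assume $t\ge1$, which implies $m\ge2$.

Take the uniform grid with $7dN$ points in each direction. By Bernstein's inequality, every $f\in\mathcal T_N$ satisfies $|f(x)|\ge(1-\pi/7)\|f\|_\infty$ at some grid point $x$. Let $\Lambda$ be the set of functionals $f\mapsto\pm\operatorname{Re}f(x)$ and $f\mapsto\pm\operatorname{Im}f(x)$, with $x$ in the grid. Then $|\Lambda|\le4(7dN)^d$ and
$$
\|f\|_\infty\le3\max_{\lambda\in\Lambda}\lambda(f)\qquad(f\in\mathcal T_N).\tag{2}
$$

*The bound for $\sigma_m$.* Let $f\in TU$. Let $Z$ be the random function that equals $e^{ik\cdot x}\widehat f(k)/|\widehat f(k)|$ with probability $|\widehat f(k)|$, and equals $0$ with the remaining probability. Then $\mathbb EZ=f$ and $|\lambda(Z)|\le1$.

Let $g$ be the average of $m-1$ independent copies of $Z$. It has fewer than $m$ terms. By Hoeffding's inequality and a union bound, with probability at least $1/2$,
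$$
\max_{\lambda\in\Lambda}\lambda(f-g)\le\sqrt{2\log(2|\Lambda|)/(m-1)}.
$$
Now apply (2).

*The bounds for $d_m$ and $e_m$.* Write $\lambda(Tu)=\langle u,h_\lambda\rangle$, where $\|h_\lambda\|\le1$. Put $\varepsilon=t^{-1/2}$ and
$$
S=\{\varepsilon(h_{\lambda_1}+\dots+h_{\lambda_j}):\ 0\le j\le t,\ \lambda_1,\dots,\lambda_j\in\Lambda\}.
$$
Since $|S|\le(|\Lambda|+1)^t$, we have $2|S|\le e^{m/30}$ if $c$ is small enough.

There is a bounded linear map $\Gamma:\mathcal H\to\mathbb R^{m-1}$ such that
$$
\|v\|\le|\Gamma v|\le2\|v\|\qquad(v\in S).\tag{3}
$$
Indeed, project orthogonally onto the span of $S$, and apply a matrix with independent centered Gaussian entries of variance $2/(m-1)$. By the chi-square bound, (3) fails with probability at most $2|S|e^{-(m-1)/11}<1$.

The set $Y=\{T\Gamma^*\Gamma v:v\in S\}$ has at most $2^{m-1}$ elements, and it spans a space of dimension less than $m$. It therefore suffices to show that every $Tu$ with $u\in U$ is within $9\varepsilon$ of $Y$.

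Suppose this fails for some $u$. By (2), for each $v\in S$ there is a $\lambda$ with $\langle u-\Gamma^*\Gamma v,h_\lambda\rangle>3\varepsilon$. Put
$$
\Phi(v)=2\langle u,v\rangle-|\Gamma v|^2 .
$$
For such $v$ and $\lambda$, the upper bound in (3) gives
$$
\Phi(v+\varepsilon h_\lambda)-\Phi(v)
=2\varepsilon\langle u-\Gamma^*\Gamma v,h_\lambda\rangle-|\Gamma(\varepsilon h_\lambda)|^2
>6\varepsilon^2-4\varepsilon^2=\frac2t .
$$
Starting at $0$ and taking $t$ such steps, we reach a point $v\in S$ with $\Phi(v)>2$. But the lower bound in (3) gives $\Phi(v)\le2\|v\|-\|v\|^2\le1$, a contradiction. ∎

## 3. Proof of Proposition 2

We may assume that no $K_j$ is zero.

First let all $q_j=2$, and normalize so that $\sum_j\|K_j\|_2=1$. Regard $(L_2)^J$ as a real Hilbert space with norm
$$
\|u\|^2=\sum_j\|K_j\|_2\,\|u_j\|_2^2 .
$$
Its unit ball contains $(B_2)^J$. Put $Tu=\sum_jK_j*u_j$. Parseval's identity and two applications of Cauchy–Schwarz give
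$$
\|Tu\|_A\le\sum_j\|K_j\|_2\|u_j\|_2\le\|u\| .
$$
Lemma 3 and homogeneity now yield, for arbitrary kernels in $\mathcal T_N$,
$$
s_m\Big(\sum_jK_j*B_2\Big)\le C_d\sqrt\delta\,\sum_j\|K_j\|_2.\tag{4}
$$

For general exponents we use the classical cutoff, as in [TU21]. Splitting $\varphi\in B_q$ according to whether $|\varphi|\le\tau$ or $|\varphi|>\tau$ shows that
$$
B_q\subset\tau B_\infty+\tau^{1-q/2}B_2\qquad(\tau>0).
$$
Also $K*B_\infty\subset\|K\|_1B_\infty$. Hence (1) and (4) give, for any $\tau_j>0$,
$$
s_m\Big(\sum_jK_j*B_{q_j}\Big)\le\sum_j\tau_j\|K_j\|_1+C_d\sum_j\sqrt\delta\,\tau_j^{1-q_j/2}\|K_j\|_2 .
$$
Take $\tau_j=(\sqrt\delta\,\|K_j\|_2/\|K_j\|_1)^{2/q_j}$. Both sums on the right then equal $\sum_j\delta^{1/q_j}[K_j]_{q_j}$. ∎

## 4. The dyadic layers

This section is standard (see [Te18]). We include the proofs for completeness. Assume $2<p<\infty$ and $0<r\le1/2$.

For $\eta\in C_c^\infty(\mathbb R)$ and an integer $j\ge0$, put $\eta_j(x)=\sum_{k\in\mathbb Z}\eta(k/2^j)e^{ikx}$. Both $\eta_j$ and $(1-e^{ix})^2\eta_j$ have $O(2^j)$ nonzero coefficients. Those of the latter are second differences, of size $O(4^{-j})$. Thus $|\eta_j(x)|\le C_\eta\min(2^j,2^{-j}x^{-2})$ on $[-\pi,\pi]$, and so
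$$
\int_{\mathbb T}|\eta_j(x)|\,|x|^\beta\,dx\le C'_\eta\,2^{-\beta j}\qquad(0\le\beta\le1/2).\tag{5}
$$

Fix an even smooth function $\omega:\mathbb R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. Then $\psi(\xi)=\omega(\xi)-\omega(2\xi)$ is nonnegative and vanishes unless $1/4<|\xi|<1$. For $\nu\in\mathbb N_0^d$ put $|\nu|=\nu_1+\dots+\nu_d$ and
$$
A_\nu(x)=\prod_{l:\ \nu_l\ge1}\psi_{\nu_l}(x_l).
$$
We have $\widehat A_\nu\ge0$, and $\sum_\nu\widehat A_\nu(k)=1$ for every $k$ by telescoping. The spectrum of $A_\nu$ lies in the box $|k_l|<2^{\nu_l}$, so it has at most $2^{|\nu|+d}$ points. On this spectrum, $|\widehat F_r(k)|\lesssim2^{-r|\nu|}$.

The $n$-th *layer* of $f$ is
$$
f_n=\sum_{|\nu|=n}A_\nu*f .
$$
This sum has at most $D_n=(n+1)^{d-1}$ terms.

From now on, $\mathcal F$ is either $\mathbf W^r_p$, in which case we set $\kappa=1$, or $\mathbf H^r_p$, in which case we set $\kappa=0$.

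**Lemma 4.** *For each $n\ge0$ there is a finite family $\mathcal K_n$ of kernels in $\mathcal T_{2^{n+1}}$ such that $f_n\in\sum_{K\in\mathcal K_n}K*B_p$ for all $f\in\mathcal F$, and*
$$
\sum_{K\in\mathcal K_n}[K]_q\lesssim2^{(1/q-r)n}D_n^{1-\kappa/q}\qquad(q\in\{2,p\}).\tag{6}
$$

*Proof for $\mathbf W^r_p$.* Take the single kernel $G_n=\sum_{|\nu|=n}A_\nu*F_r$. If $f=F_r*\varphi$, then $f_n=G_n*\varphi$.

The function $A_\nu*F_r$ is the product, over those $l$ with $\nu_l\ge1$, of the factors $2^{-r\nu_l}\eta_{\nu_l}(x_l)$, where
$$
\eta(\xi)=\psi(\xi)\,|\xi|^{-r}e^{-i\pi\alpha_l\operatorname{sgn}(\xi)/2}.
$$
This $\eta$ is smooth because $\psi$ vanishes near $0$. So (5) with $\beta=0$ gives $\|G_n\|_1\lesssim D_n2^{-rn}$.

For any finite $I\subset\mathbb N_0$ we have $0\le\sum_{|\nu|\in I}\widehat A_\nu\le1$. Parseval's identity therefore gives
$$
\Big\|\sum_{n\in I}G_n\Big\|_2^2\le\sum_{|\nu|\in I}\sum_k\widehat A_\nu(k)\,|\widehat F_r(k)|^2\lesssim\sum_{n\in I}D_n2^{(1-2r)n}.\tag{7}
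$$
The $L_1$ bound and (7) with $I=\{n\}$ imply (6).

*Proof for $\mathbf H^r_p$.* Let $E=\{l:\nu_l\ge1\}$, and let $y'$ be $y$ with its coordinates in $E$ replaced by $0$. The kernel $A_\nu$ is even and has mean zero in each variable $y_l$ with $l\in E$. Hence
$$
(A_\nu*f)(x)=\int A_\nu(y)f(x+y)\,dy=\int A_\nu(y)\,(\Delta_y^Ef)(x+y')\,dy,
$$
since each additional term in the difference is independent of some $y_l$ with $l\in E$. Minkowski's inequality and (5) with $\beta=r$ give $\|A_\nu*f\|_p\le C2^{-r|\nu|}$.

The kernel $V_\nu(x)=\prod_{l=1}^d\omega_{\nu_l+1}(x_l)$ satisfies $V_\nu*A_\nu=A_\nu$. Also $\|V_\nu\|_1\lesssim1$ by (5), and $\|V_\nu\|_2\lesssim2^{|\nu|/2}$ by Parseval's identity. Thus the kernels $C2^{-rn}V_\nu$ with $|\nu|=n$ have the required properties. ∎

## 5. Proof of Theorem 1

The classes grow as $p$ decreases. If $p=\infty$, we may therefore replace it by any finite $p>1/r$.

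By Hölder's inequality, $\|K*\varphi\|_\infty\le\|K\|_{p/(p-1)}\le[K]_p$ for $\varphi\in B_p$. So Lemma 4 gives
$$
\|f_n\|_\infty\lesssim D_n2^{-(r-1/p)n}\qquad(f\in\mathcal F).
$$
Thus $\sum_nf_n$ converges uniformly, and comparing Fourier coefficients shows that its sum is $f$. In particular $\mathcal F$ is bounded in $L_\infty$, and we may assume that $m$ is large.

Choose an integer $L\asymp\log m$ with $2^L\ge m$ such that $\sum_{n>L}\|f_n\|_\infty\lesssim1/m$ for all $f\in\mathcal F$. Put
$$
N=2^{L+1},\qquad\delta=\frac{\log N}{m},\qquad D=D_L,\qquad\theta=\delta D^{-\kappa}.
$$
The bound claimed in (a) is then
$$
R:=D\theta^r\asymp m^{-r}(\log m)^{(d-1)(1-\kappa r)+r}.
$$

Since $B_p\subset B_2$, each layer $n\le L$ can be entered in Proposition 2 with either $q=2$ or $q=p$. By (6), its contribution is
$$
\delta^{1/q}\sum_{K\in\mathcal K_n}[K]_q\lesssim D2^{-rn}(\theta2^n)^{1/q}=R\,(\theta2^n)^{1/q-r}.\tag{8}
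$$

**Part (a).** Use $q=2$ when $\theta2^n\le1$, and $q=p$ otherwise. Proposition 2 and (1) give
$$
s_m(\mathcal F)\lesssim\frac1m+R\sum_{\theta2^n\le1}(\theta2^n)^{1/2-r}+R\sum_{\theta2^n>1}(\theta2^n)^{1/p-r}.\tag{9}
$$
Because $1/p<r<1/2$, both geometric series are bounded by constants. Hence $s_m(\mathcal F)\lesssim R$, which proves (a).

**Part (b).** When $r=1/2$, the second series in (9) is still bounded, but each term of the first equals $1$. We reduce the number of these terms by treating the lowest layers directly.

Let $g$ be the sum of the layers $f_n$ with $2^n\le m/(DL^2)$. Its spectrum lies in a fixed set $Q$ with $|Q|\lesssim m/L^2$, and $|\widehat g(k)|\le|\widehat f(k)|\le1$. Round the real and imaginary parts of its coefficients to the nearest multiples of $m^{-2}$. For large $m$ we have $|Q|<m$, the uniform error is at most $1/m$, and there are at most $(2m^2+1)^{2|Q|}\le2^{m-1}$ possible results. So the set of all such $g$ has $s_m\le1/m$, for each of the three choices of $s_m$.

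The remaining layers in the first series have indices in
$$
I=\{n\le L:\ m/(DL^2)<2^n\le1/\theta\}.
$$
The ratio of the two bounds on $2^n$ is at most a fixed power of $L$. Hence $|I|\lesssim\log\log m$. Apply Proposition 2 as before to the layers $n\le L$ not included in $g$. By (1) and (8),
$$
s_{2m-1}(\mathcal F)\lesssim R\,(1+|I|).
$$

For $\mathbf W^{1/2}_p$, all layers $f_n=G_n*\varphi$ involve the same $\varphi$. We may therefore enter those with $n\in I$ as the single kernel $\sum_{n\in I}G_n$, with $q=2$. By (7), its contribution is $\lesssim(\delta D|I|)^{1/2}=R\,|I|^{1/2}$. Thus
$$
s_{2m-1}(\mathbf W_p^{1/2})\lesssim R\,(1+|I|^{1/2}).
$$
Since $s_m$ is nonincreasing in $m$, the last two displays prove (b). ∎
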